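\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{palatino}
\usepackage[T1]{fontenc}
\usepackage{dsfont}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
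\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\muo}{\mu_{\rm out}}
\newcommand{\tm}{\tau_{\rm meet}}
\newcommand{\tc}{\tau_{\rm cons}}
\newcommand{\poi}{\mathsf{p}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title[Discordant edges on heavy-tailed random digraphs]{Pathwise evolution of discordant edges in the voter model on heavy-tailed random digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the voter model on the Directed Configuration Model with unbounded degrees, whose variance may be infinite. We prove that the density of discordant edges stays polynomially close to an explicit function of the density of opinions, simultaneously at all times. We identify the time scale of consensus as an explicit functional of the graph, and on that scale we obtain a Wright--Fisher limit for both densities. This strengthens a theorem of Capannoli, which describes the expected density for bounded degrees. We also give a necessary and sufficient condition for the time scale to be determined by the degree sequence. For power laws with tail exponent $\alpha$, it shows that a predicted formula for the mean consensus time is correct when $\alpha\ge2$ and fails when $1<\alpha<2$. The proofs combine a mixing estimate for heavy-tailed digraphs, annealed random walks and a martingale built from the dual process.
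\end{abstract}

\maketitle

\section{Introduction}

The voter model \cite{CS73,HL75} is a basic model of opinion formation. Each vertex of a graph holds one of two opinions and, at rate one, copies the opinion of a random neighbour. On a finite graph on which the random walk mixes quickly, the approach to consensus is governed by the meeting time of two independent walks. Oliveira \cite{Oli13} proved this for the consensus time, and Chen, Choi and Cox \cite{CCC16} proved that on the scale of the meeting time a weighted density of opinions converges to the Wright--Fisher diffusion. To use these results on a given random graph one has to establish fast mixing and compute the meeting time. For recent work on undirected ensembles see \cite{KPT26,FH26}.

On the Directed Configuration Model (DCM) both tasks are delicate, because the stationary distribution is itself random. Mixing was analysed in \cite{BCS18}, and in \cite{CCPQ23} for bounded out-degrees and in-degrees with a bounded moment of order larger than two. Avena, Capannoli, Hazra and Quattropani \cite{ACHQ24} found the first-order asymptotics of the meeting and consensus times, again for bounded out-degrees and in-degrees of bounded variance. Avena, Capannoli, Garlaschelli and Hazra \cite{ACGH25} predicted that the same formula holds for Pareto degrees with any tail exponent. They also gave numerical evidence that the mean-field picture persists as long as the mean degree is finite.

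A finer observable is the density of \emph{discordant edges}, those whose endpoints disagree. On random regular graphs it was studied by Avena, Baldasso, Hazra, den Hollander and Quattropani \cite{ABHHQ24}. They computed its expectation on all time scales, found its law at a fixed time on the consensus scale, and proved concentration uniformly up to time $n^{1-\delta}$; see \cite{ABHHQ25} for graphs with rewiring. For the DCM the closest result to ours is that of Capannoli \cite{Cap25}, who determined the \emph{expected} density of discordant edges along a given sequence of times, when all degrees lie between $2$ and a constant.

\subsection*{Our contribution}
We improve the main theorem of \cite{Cap25} in three respects.

First, we describe the trajectory and not only its mean. Outside an event of stretched-exponentially small probability, the density of discordant edges is within $n^{-c}$ of $2\varphi(t)\cB_t(1-\cB_t)$ for all $t\ge0$, where $\cB_t$ is the density of one opinion and $\varphi$ is the profile found in \cite{Cap25}.

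Second, we replace bounded degrees by a moment of order $1+\varepsilon$ for the in-degrees and a mild bound on the largest out-degree. This covers all power laws with tail exponent $\alpha>1$. In this generality the deterministic rate in \cite{ACHQ24,Cap25} is no longer correct, and we find the rate $\Lambda$ that replaces it. It depends on the out-neighbourhoods of the vertices of large in-degree.

Third, we characterise the degree sequences for which $\Lambda$ is asymptotically deterministic. This decides the prediction of \cite{ACGH25} for every $\alpha>1$. We do not treat degrees with infinite mean.

Several ingredients come from earlier work. Annealed walks and the exploration of a neighbourhood by decreasing weight are taken from \cite{BCS18,CCPQ23}. The count of the ways in which one walk can catch another is that of \cite{ACHQ24,Cap25}, and the passage to the diffusion follows \cite{CCC16}. The main new steps are the mixing bound of Proposition \ref{prop:mix}, the computation of $\Lambda$ in Proposition \ref{prop:rate}, and the use of Lemma \ref{lem:conc} to control all times at once. That lemma also proves a fluctuation bound conjectured in \cite{ABHHQ24}; see Remark \ref{rem:regular}.

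\subsection*{Outline}
Section \ref{sec:models} introduces the models and states the results. Section \ref{sec:prelim} contains the tools: duality and concentration, annealed walks, and the mixing of the random walk. In Section \ref{sec:proof} we treat short time scales, then long time scales, and finally the dependence of $\Lambda$ on the graph.

\section{Models and results}\label{sec:models}

\subsection{Voter model}
Let $G$ be a directed multigraph on $[n]=\{1,\dots,n\}$ with $m$ edges. Write $A(x,y)$ for the number of edges from $x$ to $y$, write $d_x^+\ge1$ and $d_x^-$ for the out- and in-degree of $x$, and put $P(x,y)=A(x,y)/d_x^+$. The voter model $(\eta_t)_{t\ge0}$ is the Markov process on $\{0,1\}^{[n]}$ with generator
\[
(\mathcal Lf)(\eta)=\sum_{x,y\in[n]}P(x,y)\big[f(\eta^{x\to y})-f(\eta)\big],
\]
where $\eta^{x\to y}$ is obtained from $\eta$ by giving $x$ the opinion $\eta(y)$. Its law is denoted by $\bP_\xi$ if $\eta_0=\xi$, and by $\bP_u$ if the initial opinions are independent Bernoulli variables of mean $u$. We study
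\[
\cD_t=\frac1m\sum_{x,y\in[n]}A(x,y)\ind_{\eta_t(x)\ne\eta_t(y)},\qquad \cB_t=\frac1n\sum_{x\in[n]}\eta_t(x),
\]
and the consensus time $\tc=\inf\{t\ge0:\cB_t\in\{0,1\}\}$.

\subsection{Directed configuration model}
For each $n$ fix degrees $(d_x^-,d_x^+)_{x\in[n]}$ with $\sum_xd_x^-=\sum_xd_x^+=m$. Vertex $x$ receives $d_x^+$ \emph{tails} and $d_x^-$ \emph{heads}. A uniform bijection from tails to heads defines the edges of $G$; loops and multiple edges are kept. We write $\P$ and $\E$ for the law of $G$ and its expectation. An event holds \emph{with high probability} (w.h.p.) if its $\P$-probability tends to one.

\begin{assumption}\label{ass}
There are $\varepsilon\in(0,1)$ and $C_0<\infty$ such that, for all $n$,
\[
(1)\ \ \min_xd_x^+\ge2,\qquad (2)\ \ \sum_x(d_x^-)^{1+\varepsilon}\le C_0n,\qquad (3)\ \ \max_xd_x^+\le C_0n^{1-\varepsilon}.
\]
\end{assumption}

In-degrees equal to $0$ or $1$ are allowed, so $G$ need not be strongly connected. Throughout, $c$ and $C$ are positive constants that depend only on $\varepsilon$ and $C_0$ and may change from line to line. Inequalities are asserted for $n$ large.

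\subsection{Main result}
As in \cite{ACHQ24,Cap25}, let
\[
\delta=\frac mn,\qquad \beta=\frac1m\sum_x(d_x^-)^2,\qquad \rho=\frac1m\sum_x\frac{d_x^-}{d_x^+},\qquad \gamma=\frac1m\sum_x\frac{(d_x^-)^2}{d_x^+}.
\]
Let $\poi_t(k)=e^{-t}t^k/k!$, let $C_s=\frac1{s+1}\binom{2s}s$ be the Catalan numbers, and set
\begin{equation}\label{eq:phi}
q_s(t)=2^{-2s-1}C_s\sum_{k\ge2s+1}\poi_{2t}(k),\qquad \varphi(t)=1-\frac1\delta\sum_{s\ge0}q_s(t)\rho^s .
\end{equation}
This is the function $\varphi$ of \cite{Cap25}. The generating function of the Catalan numbers gives
\begin{equation}\label{eq:catalan}
\sum_{s\ge0}q_s(\infty)z^{s+1}=1-\sqrt{1-z},\qquad |z|\le1 .
\end{equation}
Hence $\varphi$ is $1$-Lipschitz and decreases from $1$ to $\varphi(\infty)=1-\frac{1-\sqrt{1-\rho}}{\delta\rho}\ge\frac12$.

To define the time scale, consider the matrix $Q(x,y)=A(x,y)/(d_x^+)^2$, whose row sums are at most $1/2$. With $a_k=4^{-k}\binom{2k}k$, put
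\begin{equation}\label{eq:Lambda}
\chi=(I-Q)^{-1/2}\one=\sum_{k\ge0}a_kQ^k\one,\qquad
\Lambda=\Lambda(G)=\frac1{m^2}\sum_{z\in[n]}d_z^-(d_z^--1)\,\chi(z).
\end{equation}
Note that $1\le\chi\le\sqrt2$, so $1/\Lambda$ is of order $n/\beta$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} there are constants $b,c>0$ and sets of graphs $\cG_n$, with $\P(G\in\cG_n)\to1$, such that the following hold.
\begin{enumerate}
\item[(i)] For all $G\in\cG_n$ and $u\in[0,1]$,
\[
\bP_u\Big(\sup_{t\ge0}\big|\cD_t-2\varphi(t)\,\cB_t(1-\cB_t)\big|>n^{-c}\Big)\le e^{-n^c}.
\]
The same bound holds under $\bP_\xi$ for every configuration $\xi$, if the supremum is taken over $t\ge2\log^bn$.
\item[(ii)] For all $G\in\cG_n$ and $u\in[0,1]$,
\[
\sup_{t\ge0}\big|\bE_u[\cD_t]-2u(1-u)\,\varphi(t)\,e^{-2\Lambda t}\big|\le n^{-c}.
\]
\item[(iii)] Fix $u\in[0,1]$, and let $W$ solve $dW_s=\sqrt{W_s(1-W_s)}\,dB_s$ with $W_0=u$, where $B$ is a Brownian motion. Along any sequence $G_n\in\cG_n$, under $\bP_u$ and for every $s_0>0$,
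\[
\big(\cB_{s/(2\Lambda)}\big)_{s\ge0}\Longrightarrow(W_s)_{s\ge0},\qquad
\Big(\frac{\cD_{s/(2\Lambda)}}{\varphi(\infty)}\Big)_{s\ge s_0}\Longrightarrow\big(2W_s(1-W_s)\big)_{s\ge s_0},
\]
jointly in the Skorokhod topology.
\end{enumerate}
\end{theorem}

Thus the trajectory goes through three phases. At times of order one, $\cD_t$ follows the curve $2u(1-u)\varphi(t)$. For $1\ll t\ll n/\beta$ it stays on the plateau $2u(1-u)\varphi(\infty)$. At times of order $n/\beta$ it becomes random, and it is then a fixed function of the density of opinions until consensus.

The next result says when $\Lambda$ can be read off from the degrees. Define
\begin{equation}\label{eq:theta}
\vartheta=\frac{\delta}{\beta-1+\frac{\gamma-\rho}{\sqrt{1-\rho}}\,\frac{1-\sqrt{1-\rho}}{\rho}},\qquad
\omega=\sum_x\frac{d_x^-}m\Big(\frac1{d_x^+}-\rho\Big)^2,\qquad
\Xi=\omega\,\frac{\sum_x(d_x^-)^4/(d_x^+)^3}{\big(\sum_x(d_x^-)^2\big)^2}.
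\end{equation}

\begin{theorem}\label{thm:crit}
Under Assumption \ref{ass}, and for fixed $u\in(0,1)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Xi\to0$.
\item[(b)] $\vartheta n\Lambda\overset{\P}{\longrightarrow}1$.
\item[(c)] There is a deterministic sequence $\lambda_n>0$ such that
\[
\sup_{t\ge0}\big|\bE_u[\cD_t]-2u(1-u)\varphi(t)e^{-2\lambda_nt}\big|\overset{\P}{\longrightarrow}0 .
\]
\end{enumerate}
When they hold, one can take $\lambda_n=1/(\vartheta n)$.
\end{theorem}

\begin{corollary}\label{cor:cons}
Let $u\in(0,1)$ and $\mathcal H(u)=-u\log u-(1-u)\log(1-u)$. Under Assumption \ref{ass},
\[
\Lambda\,\bE_u[\tc]\overset{\P}{\longrightarrow}\mathcal H(u).
\]
In particular, $\bE_u[\tc]/(\vartheta n)\to\mathcal H(u)$ in probability if and only if $\Xi\to0$.
\end{corollary}

\begin{remark}[Bounded degrees]
For bounded degrees $\Xi=O(1/n)$, and we recover the main theorem of \cite{Cap25}, now uniformly in time. In the July 2024 arXiv version of that paper, the formula for $\vartheta$ has $\frac{\gamma-\rho}{1-\rho}$ where \eqref{eq:theta} has $\frac{\gamma-\rho}{\sqrt{1-\rho}}$. We take this to be a misprint, since \eqref{eq:theta} gives the value $\sqrt{d/(d-1)}$ stated there for $d$-regular digraphs.
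\end{remark}

\begin{remark}[Power laws]
Condition (a) holds when the out-degrees are constant, when $d_x^+=d_x^-$ for all $x$, and when $\max_x(d_x^-)^2=o(\sum_x(d_x^-)^2)$.

Consider now the ensemble of \cite{ACGH25}. The in-degrees are i.i.d.\ copies of an integer variable $D\ge2$ with $\Pr(D>x)\sim c'x^{-\alpha}$, and the out-degrees are a uniform permutation of them. For $\alpha>1$, Assumption \ref{ass} holds with probability tending to one, and our results apply conditionally on the degrees.

If $\alpha\ge2$, then $\max_x(d_x^-)^2/\sum_x(d_x^-)^2\to0$ in probability, so the prediction $\bE_u[\tc]\sim\mathcal H(u)\vartheta n$ of \cite{ACGH25} is correct. If $1<\alpha<2$, then $\max_x(d_x^-)^2$ and $\sum_x(d_x^-)^2$ are both of order $n^{2/\alpha}$ in probability. Moreover, the out-degree of a vertex of maximal in-degree is tight, and $\omega$ stays away from zero. Hence $1/\Xi$ is tight and the prediction fails. The order of magnitude is still $\vartheta n$, but by Proposition \ref{prop:moments} no function of the degree sequence gives the prefactor.
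\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Local structure of the graph}
Set
\[
\kappa=\frac{\varepsilon}{1+\varepsilon},\qquad \mu(x)=\frac{d_x^-}m,\qquad \muo(x)=\frac{d_x^+}m,\qquad \mu_{\max}=\max_x\mu(x),\qquad \sigma^2=\sum_x\mu(x)^2 .
\]
Then $\muo P=\mu$. Assumption \ref{ass} and H\"older's inequality give
\begin{equation}\label{eq:holder}
2n\le m\le C_0n,\qquad \mu(S)\le C(|S|/n)^\kappa\ \text{ for }S\subset[n],\qquad \max_x\muo(x)\le Cn^{-\kappa}.
\end{equation}
Since $\sum_zd_z^-(d_z^--1)/m^2=\sigma^2-1/m$, we also have
\begin{equation}\label{eq:sigma}
\frac2m\le\frac1n\le\sigma^2\le\mu_{\max}\le Cn^{-\kappa},\qquad \frac{\sigma^2}2\le\Lambda\le\sqrt2\,\sigma^2 .
\end{equation}
We fix
\[
b=7+6/\kappa,\qquad T=\log^bn,\qquad L=\lceil8T\rceil .
\]
A Poisson variable of mean at most $4T$ is smaller than $L$ with probability at least $1-n^{-10}$.

The out-neighbourhood of $z$ will be compared with a marked Galton--Watson tree $\cT_z$. Its root has mark $z$, the other vertices have independent marks of law $\mu$, and a vertex with mark $x$ has $d_x^+$ children.

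\subsection{Coalescing random walks}
Let $P_t=\sum_k\poi_t(k)P^k$ be the semigroup of the rate-one random walk. By duality \cite{Lig85}, under $\bP_\xi$ the pair $(\eta_t(x),\eta_t(y))$ is distributed as $(\xi(X_t),\xi(Y_t))$. Here $X$ and $Y$ start from $x$ and $y$, move independently until their meeting time $\tm$, and move together afterwards. We write $\bP_{x,y}$ for the law of two independent walks started from $x$ and $y$.

The following lemma holds on every graph.

\begin{lemma}\label{lem:conc}
Let $\nu$ be a probability measure on $[n]^2$ with marginals $\nu_1,\nu_2$, let $f:\{0,1\}^2\to[0,1]$, and put $F(\eta)=\sum_{x,y}\nu(x,y)f(\eta(x),\eta(y))$. Set $\Delta_s=(\nu_1+\nu_2)P_s$ and $\Delta=\sup_{s\le t}\|\Delta_s\|_\infty$. Then, under each of the laws $\bP_\xi$ and $\bP_u$,
\[
\bP\big(|F(\eta_t)-\bE F(\eta_t)|\ge a\big)\le4\exp\Big(-\frac{a^2}{16\Delta(1+t)}\Big),\qquad 0<a\le1 .
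\]
\end{lemma}

\begin{proof}
Let $\Phi_s(\xi)=\bE_\xi F(\eta_s)$. By duality, changing $\xi$ at a vertex $z$ changes $\Phi_s(\xi)$ by at most $\Delta_s(z)$. Every vertex flips at rate at most one. Hence the martingale $(\Phi_{t-s}(\eta_s))_{s\le t}$ has jumps bounded by $\Delta$, and its predictable quadratic variation is at most
\begin{equation}\label{eq:qv}
\int_0^t\|\Delta_s\|_2^2\,ds\le2\Delta t .
\end{equation}
A martingale with jumps bounded by $\Delta$ and predictable variation at most $v$ moves by $a$ or more with probability at most $2\exp(-a^2/(2v+2a\Delta))$; see \cite[Lemma 2.1]{vdG95}. This bounds $F(\eta_t)-\Phi_t(\eta_0)$ and settles the case of $\bP_\xi$. Under $\bP_u$, the bounded differences inequality and $\|\Delta_t\|_2^2\le2\Delta$ give $\bP_u(|\Phi_t(\eta_0)-\bE_u\Phi_t(\eta_0)|\ge a)\le2e^{-a^2/\Delta}$. Apply both bounds with $a/2$ in place of $a$.
\end{proof}

\begin{remark}\label{rem:regular}
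Take $\nu$ uniform on the oriented edges of an undirected regular graph, so that $\Delta_s\equiv2/n$. Then \eqref{eq:qv} and the Efron--Stein inequality give $\Var_u(\cD_t)\le(1+4t)/n$. Consequently $\bP_u(|\cD_{t_n}-\bE_u\cD_{t_n}|>K_n\sqrt{t_n/n})\to0$ whenever $t_n\ge1$ and $K_n\to\infty$. For random regular graphs this is the first of the open problems in \cite{ABHHQ24}.
\end{remark}

\subsection{Annealed random walks}
Run a bounded number of discrete-time walks of at most $L$ steps, one after another and independently given $G$. A walk starts at a prescribed vertex, at the endpoint of an earlier walk, or at a uniform head, in which case its initial vertex has law $\mu$. Averaging over $G$ gives the \emph{annealed} law $\P^{\rm an}$, under which edges are revealed when they are first crossed. Expectations of products of quenched probabilities are annealed probabilities.

We compare $\P^{\rm an}$ with a simpler law $\Q$. Call each step, and each start at a uniform head, a \emph{slot}. There are $N\le CL$ slots. To each slot $i$ assign an independent uniform head $h_i$, and let $v_i$ be its vertex. Thus the $v_i$ are i.i.d.\ with law $\mu$. A starting slot uses $h_i$ as the initial head. At a step, the walk picks a uniform tail of its current vertex. If this tail is already matched, the walk follows the edge and the slot is \emph{unused}. Otherwise the tail is matched to $h_i$, even if $h_i$ has been matched before.

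Let $\cI$ be the event that no head is matched twice. An outcome in $\cI$ with $j$ revealed edges has $\P^{\rm an}$-probability equal to $\prod_{i<j}(1-i/m)^{-1}$ times its $\Q$-probability. So for every nonnegative function $U$ of the outcome,
\begin{equation}\label{eq:anneal}
\E^{\rm an}[U]=\big(1+O(L^2/m)\big)\,\E_\Q[U\ind_\cI].
\end{equation}

Call slot $i$ \emph{repeated} if $v_i=v_j$ for some slot $j\ne i$, whether used or not. Let $\cK$ be the number of repeated slots. For each fixed $k\ge2$,
\begin{equation}\label{eq:K}
\Q(\cK\ge k)\le C(L\sigma)^k .
\end{equation}
Indeed, if $\cK\ge k$, there are disjoint blocks of slots, each of size at least two and of total size $k$ or $k+1$, such that $v_i$ is constant on each block. For a block of size $j$ this has probability $\sum_x\mu(x)^j\le\sigma^j$. A union bound and $L\sigma\to0$ give \eqref{eq:K}.

\begin{lemma}\label{lem:tree}
Consider two walks of at most $L$ steps started at $z$ and $z'$. The annealed law of their vertex sequences is within total variation distance $CL^2\mu_{\max}$ of the law of the mark sequences of two walks from the roots of $\cT_z$ and $\cT_{z'}$. Here the trees are independent if $z\ne z'$ and identical if $z=z'$. If $z=z'$, the edges crossed by the walks form a tree with annealed probability at least $1-CL^2\mu_{\max}$.
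\end{lemma}

\begin{proof}
Outside an event of $\Q$-probability $CL^2\mu_{\max}$, the vertices $v_i$ are distinct from each other and from $z,z'$. Then $\cI$ holds, and the construction coincides with that of the walks on the trees, with the $v_i$ as marks. Now use \eqref{eq:anneal}.
\end{proof}

\subsection{Random walks on sparse DCM}

\begin{proposition}\label{prop:mix}
Under Assumption \ref{ass}, w.h.p.\ the random walk has a unique stationary distribution $\pi$, and
\begin{equation}\label{eq:mix}
\max_x\|P_t(x,\cdot)-\pi\|_{\rm TV}\le n^{-10}\qquad\text{for all }t\ge T.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
\ell=\lceil\log_2n\rceil,\qquad B=1+3/\kappa,\qquad \theta=\frac{\log^Bn}n,\qquad K=\lceil3/\kappa\rceil,\qquad c_0=2^{-K-2}.
\]

\emph{Step 1: exploration.} We grow a tree from a vertex $x$. The root has weight $1$, and the weight of a vertex is divided equally among its tails. At each step, take an unrevealed tail of the tree of largest weight, breaking ties by a fixed rule. Stop if there is no such tail or if its weight is less than $\theta$. Otherwise reveal its endpoint. If the endpoint is new, add it to the tree with the weight of the tail. If it is already in the tree, call the tail a \emph{collision}; its weight is lost.

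Weights are at least halved in each generation, and each generation has total weight at most one. So the tree has depth at most $\ell$, the revealed tails have total weight at most $\ell$, and their number is at most $\ell/\theta=o(m)$. They are revealed in non-increasing order of weight. By \eqref{eq:holder}, given the past, a step is a collision with probability at most
\[
p=C\big(\ell/(\theta n)\big)^\kappa\le C\log^{-3}n .
\]

\emph{Step 2: w.h.p., for every $x$, the tails left unrevealed have total weight at least $2c_0$.} Let $a=\log^{-2}n$, and call a step \emph{heavy} if its tail has weight at least $a$. The heavy steps come first, and there are at most $\ell/a\le C\log^3n$ of them. Each is a collision with conditional probability at most $Cn^{-\kappa}\log^3n$. Thus $K$ or more heavy collisions occur with probability at most $(Cn^{-\kappa}\log^6n)^K=o(n^{-2})$. We may assume that, for every $x$, there are fewer than $K$.

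Suppose that no unrevealed tail remains after the heavy steps. Then the vertex set $S$ of the tree is closed, meaning that no edge leaves it. It has at least $2|S|$ and fewer than $|S|+K$ tails, hence at most $2K$. A minimal nonempty closed subset $S'\subset S$ also has at most $2K$ tails, and each of its vertices receives an edge from $S'$. For a given set $S'$ with at most $2K$ tails, there are boundedly many ways to map its tails onto its vertices. Each has probability at most $C\mu_{\max}\prod_{v\in S'}\mu(v)$, because there are more tails than vertices. Summing over $S'$ gives $C\mu_{\max}=o(1)$. So w.h.p., for every $x$, some unrevealed tail remains after the heavy steps.

We claim that in a tree with $j$ collisions and at least one unrevealed tail, the unrevealed tails have total weight at least $2^{-j}$. We use induction on the size of the tree. Suppose that the root has $d\ge2$ tails and that $i$ of the corresponding branches contain a collision. If $i<d$, the other branches keep weight $(d-i)/d\ge1/(i+1)\ge2^{-j}$. If $i=d$, a branch with an unrevealed tail has at most $j-d+1$ collisions, so it keeps weight at least $2^{-(j-d+1)}/d\ge2^{-j}$. This proves the claim. Hence weight at least $2^{-K}$ survives the heavy steps.

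Let $Z$ be the weight lost in the remaining steps. A step of weight $w<a$ contributes to $e^{Z/a}$ a factor of conditional mean at most $e^{2pw/a}$. Therefore $\E e^{Z/a}\le e^{2p\ell/a}$. Since $p\ell\to0$, we get $\P(Z\ge2^{-K-1})\le e^{-c\log^2n}$. A union bound over $x$ completes this step.

\emph{Step 3: overlap.} Let $\Gamma=\sum_{j=0}^{\ell+1}P^j$. We show that w.h.p.
\begin{equation}\label{eq:overlap}
\sum_z\min\{\Gamma(x,z),\Gamma(y,z)\}\ge c\log^{-2B}n\qquad\text{for all }x,y .
\end{equation}
Let $E_x$ be the set of tails in the tree of $x$ with weight at least $c_0/m$. It contains all the revealed tails. Distinct tails of the tree determine distinct paths from $x$, so $\Gamma(x,z)$ is at least $c_0/m$ times the number of tails of $E_x$ that lead to $z$. The tails outside $E_x$ have total weight at most $c_0$, and unrevealed tails have weight less than $\theta$. So, if the conclusion of Step 2 holds for $x$, then $E_x$ contains at least $2k_0$ unrevealed tails, where $k_0=\lfloor c_0/(2\theta)\rfloor$.

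Fix $x$ and $y$. Condition on both explorations, each performed in $G$ without regard to the other, and suppose that both satisfy the conclusion of Step 2. The remaining tails and heads are matched uniformly. If $|E_x\cap E_y|\ge k_0$, the sum in \eqref{eq:overlap} is at least $c_0k_0/m$, which suffices. Otherwise choose sets $I\subset E_x\setminus E_y$ and $J\subset E_y\setminus E_x$, each consisting of $k_0$ tails revealed by neither exploration.

Group the free heads into disjoint pairs, with both heads of a pair at the same vertex. At most $n\le m/2$ free heads are left over, so there are at least $m/5$ pairs. Match the tails of $I$ one at a time. At each step, the number of pairs with exactly one matched head increases with probability at least $1/3$ and decreases with probability $o(1)$. By Azuma's inequality it ends up at least $k_0/4$, except with probability $e^{-ck_0}$.

Now match $J$. The number of these pairs completed by a tail of $J$ is hypergeometric with mean at least $k_0^2/(4m)$. It is therefore at least $k_0^2/(8m)$, except with probability $e^{-ck_0^2/m}$. Each completed pair contributes $c_0/m$ to the sum in \eqref{eq:overlap}. Since $k_0^2/m\ge cn\log^{-2B}n$, a union bound over $x,y$ proves \eqref{eq:overlap}.

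\emph{Step 4: continuous time.} Let $t_0=(\ell+1)^2$ and $\tilde\poi(k)=\min_{0\le j\le\ell+1}\poi_{t_0}(k+j)$. By the local limit theorem, $\sum_k\tilde\poi(k)\ge c$. Entrywise,
\[
P_{t_0}\ge\frac1{\ell+2}\,\Gamma\sum_{k\ge0}\tilde\poi(k)P^k .
\]
With \eqref{eq:overlap}, this shows that $\bar d(t)=\max_{x,y}\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\rm TV}$ satisfies $\bar d(t_0)\le1-c\log^{-2B-1}n$. The function $\bar d$ is submultiplicative and $T=\log^{2B+5}n$, so $\bar d(T)\le e^{-c\log^2n}$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:deloc}
W.h.p., for each $\lambda\in\{\mu,\muo,\pi,{\rm Unif}[n]\}$,
\begin{equation}\label{eq:deloc}
\sup_{s\le2T}\|\lambda P_s\|_\infty\le Cn^{-\kappa/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K=\lceil6/\kappa\rceil$ and $k\le L$. The moment $\E[(\mu P^k(z))^K]$ is the annealed probability that $K$ walks started from $\mu$ are all at $z$ after $k$ steps. Under $\Q$, each of these walks must have a slot whose vertex is $z$ or the vertex of an earlier slot. Given the previous walks, this has probability at most $CL^2\mu_{\max}$. So the moment is at most $(CL^2\mu_{\max})^K$.

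By Markov's inequality and a union bound, w.h.p.\ $\mu P^k(z)\le n^{-\kappa/2}$ for all $z$ and all $k\le L$. This gives \eqref{eq:deloc} for $\mu$. The case of $\muo$ follows from $\muo P=\mu$ and \eqref{eq:holder}, the uniform case from $1/n\le C\muo$, and the case of $\pi$ from \eqref{eq:mix}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Short time scales}
Define
\[
\psi_t(x)=\sum_yP(x,y)\,\bP_{x,y}(\tm>t),\qquad r_k=Q^k\one .
\]
The number $r_k(x)$ is the probability that two independent discrete-time walks from $x$ use the same first $k$ edges. If $(\tilde X_i)$ is one such walk, then
\begin{equation}\label{eq:rk}
r_k(x)=\bE\Big[\prod_{i=0}^{k-1}\frac1{d^+_{\tilde X_i}}\Big]\le2^{-k}.
\end{equation}
Let $\cyc(x)$ be the quenched probability that the edges crossed by two independent $L$-step walks from $x$ do not form a tree. Orientations are ignored here, and loops and parallel edges count as cycles.

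\begin{lemma}\label{lem:chase}
For all $x$ and all $t\le2T$,
\begin{equation}\label{eq:chase}
\Big|\psi_t(x)-1+\sum_{s\ge0}q_s(t)\,r_{s+1}(x)\Big|\le\cyc(x)+n^{-10}.
\end{equation}
Moreover, $|\psi_T-(I-Q)^{1/2}\one|\le\cyc+2n^{-10}$ pointwise, and $|\varphi(t)-\varphi(\infty)|\le n^{-10}$ for $t\ge T$.
\end{lemma}

\begin{proof}
Take independent discrete-time walks $\tilde X,\tilde Y$ from $x$ and independent rate-one Poisson processes $N,N'$. Then $\psi_t(x)$ is the probability that $\tilde X_{N_s}\ne\tilde Y_{1+N'_s}$ for all $s\le t$. Let $\tau_0$ be the first time at which $N=1+N'$. Counting Dyck paths gives $\bP(\tau_0\le t,\,N_{\tau_0}=s+1)=q_s(t)$. So the event
\[
\{\tau_0\le t,\text{ and $\tilde X,\tilde Y$ use the same first $N_{\tau_0}$ edges}\}
\]
has probability $\sum_sq_s(t)r_{s+1}(x)$. It implies a meeting by time $t$. The converse holds if $N_t+N'_t<L$ and the first $L$ steps of the two walks span a tree, because in a tree two directed paths with the same endpoints coincide. This proves \eqref{eq:chase}.

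Splitting the sum at $s=T/2$ shows that $\sum_s(q_s(\infty)-q_s(T))2^{-s}\le e^{-cT}$. The last two assertions follow from this and \eqref{eq:catalan}.
\end{proof}

\begin{proposition}\label{prop:short}
W.h.p.,
\begin{equation}\label{eq:short}
\sup_{t\le2T}\Big|\frac1m\sum_{x,y}A(x,y)\,\bP_{x,y}(\tm>t)-\varphi(t)\Big|\le n^{-c}.
\end{equation}
\end{proposition}

\begin{proof}
The average in \eqref{eq:short} equals $\sum_x\muo(x)\psi_t(x)$. Put $Z_s=\frac1n\sum_xd_x^+r_{s+1}(x)$, so that $\sum_x\muo(x)r_{s+1}(x)=Z_s/\delta$. By Lemma \ref{lem:chase}, the supremum is at most
\begin{equation}\label{eq:short2}
\sum_x\muo(x)\cyc(x)+\sum_{s\ge0}q_s(\infty)\,|Z_s-\rho^s|+n^{-10}.
\end{equation}
By \eqref{eq:rk}, $d_x^+r_{s+1}(x)$ is the quenched mean of $\prod_{i=1}^s1/d^+_{\tilde X_i}$. On $\cT_x$ the annealed mean of this product is $\rho^s$. For $s\le L$, Lemma \ref{lem:tree} therefore gives
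\[
\E Z_s=\rho^s+O(L^2\mu_{\max}),\qquad \E Z_s^2=\rho^{2s}+O(L^2\mu_{\max}+1/n).
\]
For $s>L$ we have $|Z_s-\rho^s|\le2^{-L}$. Lemma \ref{lem:tree} also gives $\E\cyc(x)\le CL^2\mu_{\max}$. Since $\sum_sq_s(\infty)=1$, the expectation of \eqref{eq:short2} is at most $CL\sqrt{\mu_{\max}}$. Markov's inequality concludes the proof.
\end{proof}

\subsection{Long time scales}
On long time scales the edges out of $x$ have to be weighted by $\pi(x)^2$. The next proposition evaluates the resulting sum.

\begin{proposition}\label{prop:rate}
W.h.p.,
\begin{equation}\label{eq:rate}
\Big|\sum_x\pi(x)^2\psi_T(x)-\Lambda\Big|\le n^{-c}\Lambda,\qquad \|\pi\|_2^2\le3\Lambda .
\end{equation}
\end{proposition}

We first isolate a second moment estimate. For a head $h$, let $f_j(h)$ be the quenched probability that a walk started at a uniform head passes through $h$ at its $j$-th step, with $f_0\equiv1/m$. If $h$ is matched to a tail of $x$, then $f_j(h)=\muo P^j(x)/d_x^+$. Write $h\in z$ if $h$ is a head of $z$, and set
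\[
S_{j,j'}=\sum_z\chi(z)\sum_{h,h'\in z,\ h\ne h'}f_j(h)f_{j'}(h').
\]
Observe that $S_{0,0}=\Lambda$.

\begin{lemma}\label{lem:second}
For all $j,j'\le L$ we have $\E[(S_{j,j'}-\Lambda)^2]\le C(L\sigma)^5$.
\end{lemma}

\begin{proof}
It suffices to show that $\E[S_{j_1,j_2}S_{j_3,j_4}]=\Sigma+O((L\sigma)^5)$ for all $j_1,\dots,j_4\le L$, where $\Sigma$ does not depend on the indices. By \eqref{eq:rk}, up to an error $2^{-L}$, $\chi(z)$ is the quenched mean of
\begin{equation}\label{eq:F}
F(Z)=\sum_{k=0}^La_k\prod_{i=0}^{k-1}\frac1{d^+_{Z_i}}\le\sqrt2,
\end{equation}
where $Z$ is a walk of $L$ steps from $z$.

Run four walks from uniform heads, with lengths $j_1,\dots,j_4$. Then run walks $Z$ and $Z'$ of length $L$ from the endpoints of the first and the third. Let $\cS$ be the event that walks $1$ and $2$ end at the same vertex through different heads, and that the same holds for walks $3$ and $4$. Put $U=\ind_\cS F(Z)F(Z')$. Then $\E[S_{j_1,j_2}S_{j_3,j_4}]=\E^{\rm an}[U]+O(2^{-L})$.

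We now work under $\Q$. Call the last slots of the four walks \emph{terminal}, and denote their heads and vertices by $\hat h_i$ and $\hat v_i$. Let $\cS^*$ be the event that the four heads $\hat h_i$ are distinct, $\hat v_1=\hat v_2$ and $\hat v_3=\hat v_4$. Build walks $Z_*,Z_*'$ from $\hat v_1,\hat v_3$ with the same slots and the same randomness as $Z,Z'$, but starting from the empty matching. The law of $U^*=\ind_{\cS^*}F(Z_*)F(Z'_*)$ does not depend on $j_1,\dots,j_4$. We put $\Sigma=\E_\Q[U^*]$, and note that $\Sigma\le2\sigma^4$.

Let $\mathcal E$ be the event that either $\cK\ge5$, or all the $\hat v_i$ are equal and two of the $\hat h_i$ coincide. By \eqref{eq:K} and \eqref{eq:sigma},
\[
\Q(\mathcal E)\le C(L\sigma)^5+6\sigma^3/m\le C(L\sigma)^5 .
\]
In view of \eqref{eq:anneal}, it remains to prove that $U\ind_\cI=U^*$ outside $\mathcal E$.

We claim that on $\cS\cap\{\cK\le4\}$ the repeated slots are exactly the four terminal ones. On $\cS$, the endpoint of each of the four walks is the vertex of at least two slots. A walk with no repeated slot only visits new vertices, so it uses all its slots and ends at the vertex of a non-repeated slot. This is impossible on $\cS$. Hence each of the four walks has exactly one repeated slot, and no other slot is repeated.

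Suppose inductively that the walks before walk $i$ use all their slots, and that their repeated slots are terminal. Then every tail matched so far belongs to the vertex of a non-repeated slot. The slots of walk $i$ have distinct vertices, none of which is of this kind. So walk $i$ uses all its slots and ends at $\hat v_i$, and its terminal slot must be the repeated one. This proves the claim. The same conclusion is immediate on $\cS^*\cap\{\cK\le4\}$.

Outside $\mathcal E$, therefore, either $U=U^*=0$ or the repeated slots are exactly the terminal ones. In the latter case the four walks use all their slots, and they match no tail of a vertex $\hat v_i$. The walks $Z,Z'$ never meet a tail matched by those four walks, so $(Z,Z')=(Z_*,Z_*')$. Also $\cS=\cS^*$, by the definition of $\mathcal E$, and on this event the heads of all slots are distinct, so $\cI$ holds. Thus $U\ind_\cI=U^*$.
\end{proof}

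\begin{proof}[Proof of Proposition \ref{prop:rate}]
We work on the event \eqref{eq:mix}. For a head $h$ matched to a tail of $x$, let $f(h)=\pi(x)/d_x^+$. Stationarity says that $\pi(z)=\sum_{h\in z}f(h)$. Squaring, and regarding $\pi^2=(\pi(x)^2)_x$ as a row vector, we obtain
\[
\pi^2=\pi^2Q+g,\qquad\text{where}\quad g(z)=\sum_{h,h'\in z,\ h\ne h'}f(h)f(h').
\]
Consequently
\begin{equation}\label{eq:identity}
\pi^2(I-Q)^{1/2}\one=g\,(I-Q)^{-1/2}\one=\langle g,\chi\rangle,\qquad
\|\pi\|_2^2=g\,(I-Q)^{-1}\one\le2\langle g,\chi\rangle .
\end{equation}
By Lemma \ref{lem:chase} and \eqref{eq:sigma}, it is enough to show that w.h.p.
\begin{equation}\label{eq:two}
|\langle g,\chi\rangle-\Lambda|\le C\sigma^{9/4},\qquad \sum_x\pi(x)^2\cyc(x)\le C\sigma^{9/4}.
\end{equation}

By \eqref{eq:mix}, $\|f-\sum_{j\le L}\poi_T(j)f_j\|_1\le Cn^{-10}$. Hence
\[
|\langle g,\chi\rangle-\Lambda|\le\sum_{j,j'\le L}\poi_T(j)\poi_T(j')\,|S_{j,j'}-\Lambda|+Cn^{-10}.
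\]
By Lemma \ref{lem:second}, the right-hand side has expectation at most $C(L\sigma)^{5/2}$. Markov's inequality gives the first bound in \eqref{eq:two}.

Similarly, $\|\pi-\sum_{j\le L}\poi_T(j)\mu P^j\|_1\le Cn^{-10}$. So the second bound follows from
\begin{equation}\label{eq:cycle}
\E\sum_x\mu P^j(x)\,\mu P^{j'}(x)\cyc(x)\le C(L\sigma)^3,\qquad j,j'\le L .
\end{equation}
The left-hand side is the annealed probability that two walks from uniform heads end at the same vertex, and that two further walks from that vertex cross a cycle. On this event the revealed graph is connected and contains a cycle, so it has no more vertices than edges. Under $\Q$, the number of edges is the number of used slots minus two, and the vertices are the $v_i$ of the used slots. This forces $\cK\ge3$. Now \eqref{eq:cycle} follows from \eqref{eq:anneal} and \eqref{eq:K}.
\end{proof}

Let $\cG_n$ be the set of graphs that satisfy \eqref{eq:mix}, \eqref{eq:deloc}, \eqref{eq:short} and \eqref{eq:rate}. We have shown that $\P(G\in\cG_n)\to1$. For the rest of this subsection we fix $G\in\cG_n$, and all error terms are uniform in $G$. Define
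\[
M(\eta)=\sum_x\pi(x)\eta(x),\qquad H=M(1-M),\qquad \cV(\eta)=\sum_{x,y}\pi(x)^2P(x,y)\ind_{\eta(x)\ne\eta(y)} .
\]
Then $\mathcal LM=0$ and $\mathcal L(M^2)=\cV$. So $M_t=M(\eta_t)$ is a martingale with predictable variation $\int_0^t\cV(\eta_r)\,dr$. Note that $0\le\cV\le3\Lambda$ and $\Lambda T\le n^{-c}$.

\begin{lemma}\label{lem:homog}
Uniformly in the configuration $\xi$,
\begin{align}
\bE_\xi[\cD_{2T}]&=2\varphi(\infty)H(\xi)+O(n^{-c}),\label{eq:homD}\\
\bE_\xi[\cV(\eta_{2T})]&=2\Lambda H(\xi)+O(n^{-c}\Lambda).\label{eq:homV}
\end{align}
\end{lemma}

\begin{proof}
By duality, $\bP_\xi(\eta_{2T}(x)\ne\eta_{2T}(y))=\bP_{x,y}(\tm>2T,\ \xi(X_{2T})\ne\xi(Y_{2T}))$. If we replace $\{\tm>2T\}$ by $\{\tm>T\}$, the error is at most the probability that the independent walks coincide at some time in $[T,2T]$. Two stationary walks coincide initially with probability $\|\pi\|_2^2$, and they jump onto the diagonal at mean rate at most $2\|\pi\|_2^2$. By \eqref{eq:mix}, the error is thus at most $(1+2T)\|\pi\|_2^2+2n^{-10}$. The Markov property at time $T$ and \eqref{eq:mix} now give
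\[
\bP_\xi\big(\eta_{2T}(x)\ne\eta_{2T}(y)\big)=2H(\xi)\,\bP_{x,y}(\tm>T)+O(n^{-c}).
\]
Summing with weights $A(x,y)/m$ and using \eqref{eq:short} and Lemma \ref{lem:chase} gives \eqref{eq:homD}. Summing with weights $\pi(x)^2P(x,y)$ and using \eqref{eq:rate} gives \eqref{eq:homV}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By \eqref{eq:deloc}, Lemma \ref{lem:conc} applies with $\Delta\le Cn^{-\kappa/2}$ to each of $\cD_t$, $\cB_t$ and $M_t$, for $t\le2T$. For the last two we take $\nu$ supported on the diagonal. So, from any initial configuration and also under $\bP_u$, each of them is within $n^{-\kappa/8}$ of its mean, except with probability $\exp(-n^{\kappa/5})$.

Let $t\le2T$. Under $\bP_u$, the means of $\cB_t$ and $M_t$ equal $u$. By duality and \eqref{eq:short},
\begin{equation}\label{eq:meanshort}
\bE_u[\cD_t]=2u(1-u)\varphi(t)+O(n^{-c}).
\end{equation}
For $t\ge2T$, we condition on $\eta_{t-2T}$ and apply the concentration bound over a time interval of length $2T$. By \eqref{eq:mix}, the conditional means of $\cB_t$ and $M_t$ are $M_{t-2T}+O(n^{-10})$. By \eqref{eq:homD}, that of $\cD_t$ is $2\varphi(t)H(\eta_{t-2T})+O(n^{-c})$. In both cases, for each fixed $t$,
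\begin{equation}\label{eq:fixed}
\big|\cD_t-2\varphi(t)\cB_t(1-\cB_t)\big|+|\cB_t-M_t|\le n^{-c},
\end{equation}
except with probability $e^{-n^c}$. For $t\ge2T$ this holds whatever the initial configuration.

By a union bound, \eqref{eq:fixed} holds simultaneously at all multiples of $n^{-2}$ in $[0,n^2]$. The number of updates between two consecutive grid points is Poisson with mean $1/n$. Except with probability $e^{-n^c}$, all these numbers are at most $n^{\kappa/4}$. One update changes each of $\cD_t$, $\cB_t$ and $M_t$ by at most $Cn^{-\kappa/2}$, and $\varphi$ is Lipschitz. So, after decreasing $c$, \eqref{eq:fixed} extends to all $t\le n^2$.

Finally, for all $x$ and $y$,
\[
\bP_{x,y}(\tm\le T)\ge\sum_zP_T(x,z)P_T(y,z)\ge\|\pi\|_2^2-4n^{-10}\ge\frac1{2n}.
\]
By duality, $\bP_\xi(\tc>n^2)\le n(1-\frac1{2n})^{\lfloor n^2/T\rfloor}\le e^{-\sqrt n}$. After consensus the left-hand side of \eqref{eq:fixed} vanishes. This proves (i). It also shows that $\sup_{t\ge0}|\cB_t-M_t|\le n^{-c}$ with $\bP_u$-probability at least $1-e^{-n^c}$.

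(ii) Let $\bar H(t)=\bE_u[H(\eta_t)]$. Then $\bar H(0)=u(1-u)(1-\|\pi\|_2^2)$ and $\bar H'(t)=-\bE_u[\cV(\eta_t)]$, so $|\bar H'|\le3\Lambda$. For $t\ge2T$, \eqref{eq:homV} gives
\[
\bar H'(t)=-2\Lambda\bar H(t-2T)+O(n^{-c}\Lambda)=-2\Lambda\bar H(t)+O(n^{-c}\Lambda).
\]
Integrating, and using $\Lambda T\le n^{-c}$ on the interval $[0,2T]$, we find
\begin{equation}\label{eq:H}
\sup_{t\ge0}\big|\bar H(t)-u(1-u)e^{-2\Lambda t}\big|\le Cn^{-c}.
\end{equation}
For $t\ge2T$, \eqref{eq:homD} gives $\bE_u[\cD_t]=2\varphi(\infty)\bar H(t-2T)+O(n^{-c})$, and the claim follows from \eqref{eq:H}. For $t\le2T$ it follows from \eqref{eq:meanshort}.

(iii) Put $Y_r=\cV(\eta_{r+2T})-2\Lambda H(\eta_r)$. Then $|Y_r|\le C\Lambda$, and $Y_r$ is determined by the process up to time $r+2T$. By \eqref{eq:homV}, $|\bE_u[Y_rY_{r'}]|\le Cn^{-c}\Lambda^2$ whenever $r'\ge r+2T$. Hence
\[
\bE_u\Big[\Big(\int_0^tY_r\,dr\Big)^2\Big]\le C\Lambda^2\big(tT+t^2n^{-c}\big),
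\]
which tends to zero for $t=s/(2\Lambda)$. Let $W^n_s=M_{s/(2\Lambda)}$. It follows that, for every $s$,
\[
\langle W^n\rangle_s-\int_0^sW^n_r(1-W^n_r)\,dr\longrightarrow0\qquad\text{in probability}.
\]
Both terms are Lipschitz in $s$, uniformly in $n$, so the convergence is uniform on compact sets. The martingales $W^n$ have jumps at most $Cn^{-\kappa/2}$, and $W^n_0\to u$ in probability. The Wright--Fisher martingale problem is well posed. These are the hypotheses of the diffusion approximation theorem \cite[Chapter 7, Theorem 4.1]{EK86}, so $W^n\Rightarrow W$. The statements about $\cB$ and $\cD$ now follow from (i) and the uniform bound on $|\cB_t-M_t|$.
\end{proof}

\subsection{Dependence of the time scale on the graph}

\begin{proposition}\label{prop:moments}
Under Assumption \ref{ass},
\[
\E\Lambda=\frac{1+o(1)}{\vartheta n},\qquad c\,\Xi-o(1)\le\frac{\Var\Lambda}{\sigma^4}\le C\,\Xi+o(1).
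\]
\end{proposition}

\begin{proof}
Write $\Lambda=\sum_z\bar g(z)\chi(z)$, where $\bar g(z)=d_z^-(d_z^--1)/m^2$. Let $\chi^\cT(z)$ be the value of $\sum_ka_kr_k$ at the root of $\cT_z$. By \eqref{eq:F} and Lemma \ref{lem:tree},
\begin{align*}
\E\chi(z)&=\E\chi^\cT(z)+O(L^2\mu_{\max}),\\
\Cov(\chi(z),\chi(z'))&=\ind_{z=z'}\Var\chi^\cT(z)+O(L^2\mu_{\max}).
\end{align*}
On the tree,
\[
\E\chi^\cT(z)=1+\frac1{d_z^+}\sum_{k\ge1}a_k\rho^{k-1}=1+\frac1{d_z^+}\,\frac{1-\sqrt{1-\rho}}{\rho\sqrt{1-\rho}} .
\]
Since $\sum_z\bar g(z)=(\beta-1)/m$ and $\sum_z\bar g(z)/d_z^+=(\gamma-\rho)/m$, the formula for $\E\Lambda$ follows.

For the variance, consider a tree whose root has a mark of law $\mu$. Let $D$ be the number of children of the root, so that $\E[1/D]=\rho$ and $\Var(1/D)=\omega$. Let $R_k$ be the value of $r_k$ at the root, and put $\zeta=\sum_{k\ge0}a_{k+1}R_k$. Then $\chi^\cT(z)-1$ is $(d_z^+)^{-2}$ times a sum of $d_z^+$ independent copies of $\zeta$. Hence
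\[
\Var\chi^\cT(z)=(d_z^+)^{-3}\Var\zeta .
\]
We have $\E[\zeta\mid D]=a_1+D^{-1}\sum_{k\ge1}a_{k+1}\rho^{k-1}$, so $\Var\zeta\ge a_2^2\,\omega$. In the other direction, $R_k$ is $D^{-2}$ times a sum of $D$ independent copies of $R_{k-1}$. Thus
\[
\Var R_k=\E[D^{-3}]\Var R_{k-1}+\rho^{2k-2}\omega\le\tfrac18\Var R_{k-1}+4^{1-k}\omega .
\]
By induction $\Var R_k\le8\cdot4^{-k}\omega$, and so $\Var\zeta\le C\omega$. We conclude that $\Var\zeta$ is comparable to $\omega$, and that
\[
\Var\Lambda=\Var\zeta\,\sum_z\frac{\bar g(z)^2}{(d_z^+)^3}+o(\sigma^4).
\]
If $d_z^-\ne1$, then $\bar g(z)^2$ lies between $\mu(z)^4/4$ and $\mu(z)^4$. The vertices with $d_z^-=1$ contribute $O(1/n)$ to $\Xi$. This proves the variance bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By \eqref{eq:sigma}, Proposition \ref{prop:moments} and Chebyshev's inequality, (a) implies (b). By Theorem \ref{thm:main}(ii), (b) implies (c) with $\lambda_n=1/(\vartheta n)$.

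Assume (c), and compare it with Theorem \ref{thm:main}(ii) at $t=1/\lambda_n$. Since $\varphi\ge1/2$, we get $\Lambda/\lambda_n\to1$ in probability. As $\Lambda/\sigma^2$ takes values in $[1/2,\sqrt2]$, its variance tends to zero. Proposition \ref{prop:moments} then gives (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cons}]
Let $G\in\cG_n$. By duality, $\bar H(t)=u(1-u)\bP_{\pi\otimes\pi}(\tm>t)$. So \eqref{eq:H}, with $u=1/2$, gives
\[
\bP_{\pi\otimes\pi}(\tm>t)=e^{-2\Lambda t}+O(n^{-c})
\]
uniformly in $t$. Together with \eqref{eq:mix}, this implies $\bP_{x,y}(\tm>T+1/\Lambda)\le1/2$ for all $x,y$. Thus $\Lambda\tm$ has uniformly exponential tails, and $2\Lambda\,\bE_{\pi\otimes\pi}[\tm]\to1$.

We now use Oliveira's theorem \cite[Theorem 1.3]{Oli13}; see also \cite[Section 2.4]{ACHQ24}. It concerns rate-one walks on $n$ states with a unique stationary distribution $\pi$ and mixing time $t_{\rm mix}$. If $(1+t_{\rm mix})\|\pi\|_\infty\log^5n\to0$, then under $\bP_u$ the ratio $\tc/\bE_{\pi\otimes\pi}[\tm]$ converges in Wasserstein-$1$ distance to $\sum_{k>K}E_k$. Here the $E_k$ are independent exponential variables of rates $\binom k2$, and $K$ is independent of them, with $\Pr(K=k)=u^k(1-u)+u(1-u)^k$ for $k\ge1$.

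The hypothesis holds by \eqref{eq:mix} and \eqref{eq:deloc}. The limit has mean $\sum_{k\ge1}\frac2k\Pr(K=k)=2\mathcal H(u)$, which proves the first assertion. The second follows from Theorem \ref{thm:crit}.
\end{proof}

\end{document}
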